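# Steady Navier–Stokes flow around a rotating cylinder with suction, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct steady three-dimensional Navier–Stokes flows outside an infinite cylinder that decay at horizontal infinity. The data need no symmetry, and no periodicity, decay or Fourier integrability along the axis. Small forces are allowed for every rotation rate, and arbitrarily large forces are allowed under strong suction. We also determine, up to its boundary, the set of suction and rotation rates for which all small data produce a proportionally small $O(1/r)$ perturbation.

## 1. Results

Let $(r,\theta,z)$ be cylindrical coordinates and $\Omega=\{r>1\}\subset\mathbb R^3$. For $\gamma>0$ and $\alpha\in\mathbb R$, the field
$$V=\frac{\alpha}{r}e_\theta-\frac{\gamma}{r}e_r$$
is an irrotational steady flow. We study
$$-\Delta u+u\cdot\nabla u+\nabla\Pi=f,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=V+g,\qquad u\to0\ \text{ as }r\to\infty.\tag{NS}$$
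A solution is a field $u\in C^1(\overline\Omega)$ satisfying the equations in distributions. The spaces $L^\infty_s$ and $X_a\subset C^1(\overline\Omega)$ are defined by the norms
$$\|f\|_s=\operatorname*{ess\,sup}_\Omega r^s|f|,\qquad \|v\|_{X_a}=\sup_\Omega r^a(|v|+r|\nabla v|).$$
With the principal square root, put
$$\nu_n=(n^2+\gamma^2/4+i\alpha n)^{1/2},\qquad \Lambda=\gamma/2+\operatorname{Re}\nu_1 .$$
For $n\ge1$ we have $\operatorname{Re}\nu_n\ge\operatorname{Re}\nu_1>\gamma/2$, so $\Lambda>\gamma$. The inequality $\Lambda>2$ holds for every $\alpha$ if $\gamma>3/2$. For $\gamma\le3/2$ it means $|\alpha|>(4-\gamma)\sqrt{3-2\gamma}$.

### Previous results

* **Axisymmetric, non-periodic data.** Higaki [6] treats $\gamma>2$, $g=0$, small $|\alpha|$, and small axisymmetric forces of order $r^{-\rho-1}$ with $\rho>2$. The Fourier transform of $f$ in $z$ must be an integrable function plus a summable family of Dirac masses at the integers. The solution is $V+O(r^{1-\rho})$. That paper leaves open whether the class of forces can be enlarged and whether $|\alpha|$ can be large.
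* **Axisymmetric, periodic data.** Li and Pan [10] treat small $f,g$ that are axisymmetric and periodic in $z$, for all $\gamma>0$ and all $\alpha$.
* **Data independent of $z$.** Higaki and Horiuchi [7] treat small forces for $\gamma>2$ and all $\alpha$. They point out in Remark 1.2(iv) that $z$-dependent data, even periodic ones, require new machinery. The planar problem was studied by Hillairet and Wittwer [8], Higaki [5], Guo and Hillairet [4], and Li and Pan [9]. The condition $\Lambda>2$ is the planar condition of [4].

To my knowledge, no earlier result near $V$ covers general data depending on both $\theta$ and $z$.

### New results

**Theorem A (no symmetry, any rotation).** *Let $\gamma>2$, $\alpha\in\mathbb R$, $1<a<\min(2,\gamma-1)$ and $g=0$. There are $\varepsilon,C>0$ such that, if $\|f\|_{a+2}\le\varepsilon$, then (NS) has a solution with*
$$\|u-V\|_{X_a}\le C\|f\|_{a+2}.$$
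*It is the only solution with $\|u-V\|_{X_a}\le C\varepsilon$.*

With $\rho=a+1$, this removes from [6] the axisymmetry, the Fourier condition and the smallness of $\alpha$. The endpoint $\rho=\gamma$, admitted in the arXiv statement of [6], must be excluded (Remark 5.1).

**Theorem B (large forces).** *Let $3/2<a<2$ and $g=0$. There are $\gamma_0,c,C>0$, depending only on $a$, such that if*
$$\gamma\ge\gamma_0,\qquad|\alpha|\le c\gamma,\qquad\|f\|_{a+2}\le c\sqrt\gamma,$$
*then (NS) has a solution with $u-V\in X_a$ and $\|u-V\|_a\le C\|f\|_{a+2}$.*

Thus every force in $L^\infty_s$ with $s>7/2$, however large, admits a steady flow once the suction is strong enough.

**Theorem C (the optimal parameter range).**

1. *Let $\gamma>1$, $\Lambda>2$ and $1<a<\min(2,\Lambda-1)$. If $d=\|f\|_{a+2}+\|g\|_{C^3_b(\partial\Omega)}$ is small enough, then (NS) has a solution with $\|u-V\|_{X_1}\le Cd$. Its non-axisymmetric part has $X_a$ norm at most $Cd$. For axisymmetric data the conclusion holds for all $\gamma>1$, $\alpha\in\mathbb R$ and $a>1$.*
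2. *If $1<\gamma<2$, there is $\delta>0$ such that (NS) has at most one solution with $\|u-V\|_{X_1}\le\delta$.*
3. *If $\gamma<1$ or $\Lambda<2$, the conclusion of part 1 fails. There is a constant vector $e$ such that, for each $C$ and all sufficiently small $\varepsilon>0$, (NS) with $f=0$ and $g=\varepsilon e$ has no solution with $\|u-V\|_{X_1}\le C\varepsilon$.*

No flux condition is imposed on $g$. Part 2 is false for $\gamma>2$, because of Hamel's solutions $V+\ell(r^{-1}-r^{1-\gamma})e_\theta$, $\ell\in\mathbb R$. Part 3 does not exclude more slowly decaying solutions. Within their symmetry classes, [7] and [10] cover some cases not treated here: forces in divergence form in [7], and $\gamma\le1$ and more slowly decaying forces in [10].

The main difficulty is to exclude steady helical modes of the linearization. We reduce this to one scalar relation between Bessel functions and prove that the relation never holds. Weighted estimates then follow by blow-up, in the spirit of the theory of edge operators [11], and by frequency localization, following an idea of Beurling [1].

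## 2. Preliminaries

Put $Lv=-\Delta v+V\cdot\nabla v+v\cdot\nabla V$. The linear problem, for real or complex fields, is
$$Lv+\nabla p=f,\quad\operatorname{div}v=0\ \text{ in }\Omega,\qquad v|_{\partial\Omega}=0.\tag{L}$$
The differential equations are invariant under rotations about the axis, translations in $z$, and the scaling
$$(v,p,f)\mapsto\big(R^av,\;R^{a+1}p,\;R^{a+2}f\big)(R\,\cdot).\tag{2.1}$$

**Local estimates.** Let $1<\ell<\infty$. On a bounded Lipschitz domain $O$, Nečas's inequality states that $\|p-p_O\|_{L^\ell}\le C\|\nabla p\|_{W^{-1,\ell}}$, where $p_O$ is the mean. Combined with local Stokes regularity [2, §§IV.4–IV.5], it gives
$$\|v\|_{W^{2,\ell}(B'\cap\Omega)}\le C\big(\|-\Delta v+\nabla p\|_{L^\ell(B\cap\Omega)}+\|v\|_{W^{1,\ell}(B\cap\Omega)}\big)\tag{2.2}$$
for solenoidal $v$ vanishing on $B\cap\partial\Omega$. Here $B'\Subset B$ are concentric balls, either interior or small and centred on $\partial\Omega$.

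Taking $\ell=6$, we see that solutions of (L) bounded in $X_a$, with forces bounded in $L^\infty_{a+2}$, are precompact in $C^1_{\rm loc}(\overline\Omega)$. In limits, the pressure is recovered by de Rham's theorem. Homogeneous solutions in $X_a$ are smooth, and scaled interior estimates give $|\nabla^kv|\le C_kr^{-a-k}$ away from the boundary.

**Splitting.** A bar denotes the $\theta$-average of a cylindrical component. Write
$$v=v^{\rm m}+\bar v_\theta e_\theta+v^\sharp,\qquad v^{\rm m}=\bar v_re_r+\bar v_ze_z.$$
We call $v$ *meridional* if $v=v^{\rm m}$ and *mean-free* if $v=v^\sharp$. These projections are bounded on our spaces. Problem (L) splits into three problems:

* $v^\sharp$ solves (L) with force $f^\sharp$;
* $\Gamma=r\bar v_\theta$ vanishes at $r=1$ and solves $S\Gamma=r\bar f_\theta$;
* $v^{\rm m}$ solves (L) with force $f^{\rm m}+2\alpha r^{-3}\Gamma e_r$.

Here
$$S=-\partial_r^2-\partial_z^2+\frac{1-\gamma}{r}\partial_r,\qquad Sr^{-\sigma}=\sigma(\gamma-2-\sigma)r^{-\sigma-2}.\tag{2.3}$$

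**The homogeneous equations.** Let $f=0$, $\omega=\operatorname{curl}v$ and $q=p+V\cdot v$. Since $\operatorname{curl}V=0$,
$$\operatorname{curl}\omega-V\times\omega+\nabla q=0.\tag{2.4}$$
Take the divergence of (2.4) and the $z$-component of its curl. This shows that both $q$ and $\omega_z$ solve
$$\Delta\phi-V\cdot\nabla\phi=0.\tag{2.5}$$
If the cylindrical components are proportional to $e^{in\theta}$, the horizontal components of (2.4) are
$$r\partial_z\omega_\theta=(in-\alpha)\omega_z+r\partial_rq,\qquad r\partial_z\omega_r=(r\partial_r+\gamma)\omega_z-inq.\tag{2.6}$$
Let $\mathcal B_\nu=\partial_r^2+r^{-1}\partial_r-\nu^2r^{-2}+\partial_z^2$. On the mode $n$, equation (2.5) reads $\mathcal B_{\nu_n}(r^{\gamma/2}\phi)=0$. For meridional $v$ we have $\omega=\omega_\theta e_\theta$, and the curl of (2.4) gives
$$\mathcal B_{1+\gamma/2}(r^{\gamma/2}\omega_\theta)=0.\tag{2.7}$$

We need two Liouville lemmas. As usual, $I_\nu$ and $K_\nu$ are the modified Bessel functions.

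**Lemma 2.1.** *Suppose $\mathcal B_\nu\phi=0$ on $(0,\infty)\times\mathbb R$ and $|\phi|\le Cr^\sigma$, where $|\sigma|<\operatorname{Re}\nu$. Then $\phi=0$.*

*Proof.* Interior estimates give $|r\partial_r\phi|\le Cr^\sigma$. Let $\hat\phi(r,\zeta)$ be the Fourier transform in $z$. For $Y=I_\nu(|\zeta|r)$ or $Y=K_\nu(|\zeta|r)$, the Wronskian $r(Y\partial_r\hat\phi-\hat\phi\,\partial_rY)$ is a distribution on $\{\zeta\ne0\}$ that does not depend on $r$.

Pair it with a test function. For $I_\nu$ the result is $O(r^{\operatorname{Re}\nu+\sigma})$ as $r\to0$. For $K_\nu$ it decays exponentially as $r\to\infty$. So both Wronskians vanish, and $\hat\phi$ is supported in $\{\zeta=0\}$. Being bounded in $z$, $\phi$ is independent of $z$. Hence $\phi=c_1r^\nu+c_2r^{-\nu}$, and the bound forces $c_1=c_2=0$. ∎

**Lemma 2.2.** *Let $0<a<2$. Suppose $w$ is smooth and curl-free on $\{r>0\}$, $|w|\le Cr^{-a}$, $\bar w_\theta=0$, and $\operatorname{div}w=0$ in $\mathcal D'(\mathbb R^3)$. Then $w=0$.*

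*Proof.* The circulation vanishes, so $w=\nabla h$ off the axis. Radial integration gives $rh\to0$ as $r\to0$, locally uniformly. Hence $w=\nabla h$ in $\mathcal D'(\mathbb R^3)$, and $w$ is harmonic in $\mathbb R^3$. Its mean over a ball of radius $R$ is $O(R^{-a})$, so $w=0$. ∎

## 3. The key lemma

**Lemma 3.1.** *Let $\gamma\ge1$, $\alpha\in\mathbb R$, $n\ge1$ and $\zeta\in\mathbb R\setminus\{0\}$. The functions*
$$Q(t)=e^{-\gamma t/2}\frac{K_{\nu_n}(|\zeta|e^t)}{K_{\nu_n}(|\zeta|)},\qquad Z(t)=\frac{K_n(|\zeta|e^t)}{K_n(|\zeta|)}$$
*are well defined, and*
$$\big(-Q'(0)-2\big)\int_0^\infty e^{2t}QZ\,dt\ne1.$$

*Proof.* Put $s=\zeta^2e^{2t}$ and $K(t)=K_{\nu_n}(|\zeta|e^t)$. Then $K''=(\nu_n^2+s)K$, so
$$-\operatorname{Re}(K'\overline K)(t)=\int_t^\infty\big(|K'|^2+(n^2+\gamma^2/4+s)|K|^2\big)>0.$$
Thus $K$ has no zeros. The functions $\mu=-K'/K$ and $\eta=-Z'/Z$ satisfy
$$\mu'=\mu^2-\nu_n^2-s,\qquad\eta'=\eta^2-n^2-s.$$
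By the large-argument asymptotics of $K_\nu$, both equal $|\zeta|e^t+O(1)$ as $t\to\infty$.

We use the following comparison principle.

$(*)$ *Suppose $y$ is real and locally Lipschitz, $y=O(e^{Ct})$, and $y'\le\kappa y$ a.e., where $\kappa$ is continuous and tends to $+\infty$. Then $y\ge0$. If the differential inequality is strict a.e., then $y>0$.*

Indeed, $y\exp(-\int_0^t\kappa)$ decreases to $0$.

**Step 1: comparison of $\mu$ and $\eta$.** We have
$$(\eta-n)'<(\eta+n)(\eta-n),\qquad(\operatorname{Re}\mu-\eta)'\le(\operatorname{Re}\mu+\eta)(\operatorname{Re}\mu-\eta).$$
By $(*)$, $\operatorname{Re}\mu\ge\eta>1$. Next, $\mu''=2\mu\mu'-2s$ gives
$$\mu'(t)=\int_t^\infty2s(\tau)\exp\Big(-2\int_t^\tau\mu\Big)d\tau,$$
and the same formula holds with $\eta$ in place of $\mu$. Therefore
$$\eta'>0,\qquad|\mu'|\le\eta'.\tag{3.1}$$

**Step 2: a bound for $\eta'$.** Let $y=\frac54\eta-\frac65-\eta'$. From $\eta''=(2\eta+2)\eta'-2(\eta^2-n^2)$ and $n\ge1$ we get
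$$y'\le\Big(2\eta+\frac34\Big)y-\frac{40\eta^2-117\eta+88}{80}.$$
The quadratic has discriminant $-391$, so $(*)$ gives $y>0$. Moreover,
$$\eta\Big(2\eta-\frac32\Big)-\frac{13}4\Big(\frac54\eta-\frac65\Big)=\frac{160\eta^2-445\eta+312}{80}>0,$$
since this quadratic has discriminant $-1655$. Hence
$$\eta\big(2\eta-\tfrac32\big)>\tfrac{13}4\eta'.\tag{3.2}$$

**Step 3: reformulation.** Put $k=\mu+\gamma/2-2=-Q'/Q-2$ and $c=k+\eta$. Then
$$\operatorname{Re}c\ge2\eta-\tfrac32\ge\eta/2,\qquad\text{and so}\qquad|k/c|=|1-\eta/c|\le1.\tag{3.3}$$
Define
$$J(t)=\int_t^\infty\exp\Big(-\int_t^\tau c\Big)d\tau,\qquad T=c(1-cJ).$$
The assertion of the lemma is $k(0)J(0)\ne1$. Since
$$c(1-kJ)=\eta+(k/c)T,$$
it suffices by (3.3) to prove $|T|<\eta$.

**Step 4: the bound $|T|<\eta$.** By (3.3), $|J|\le2$, so $T=O(e^{2t})$. From $J'=cJ-1$ we obtain $T'=(c+2c'/c)T-c'$. Thus, almost everywhere,
$$|T|'\ge\kappa|T|-|c'|,\qquad\kappa:=\operatorname{Re}(c+2c'/c).$$
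By (3.3), $\operatorname{Re}(c'\eta/c)\ge\operatorname{Re}c'-|c'|$. By (3.1), $|c'-\eta'|\le\eta'$, which means $2\operatorname{Re}c'\ge|c'|^2/\eta'$. Using (3.2) in the last step,
$$\kappa\eta-|c'|\ \ge\ \eta\operatorname{Re}c+\frac{|c'|^2}{\eta'}-3|c'|\ \ge\ \eta\Big(2\eta-\frac32\Big)-\frac94\eta'\ >\ \eta'.$$
Since $\eta'<\frac54\eta$, this also shows that $\kappa\to+\infty$. We conclude that $(\eta-|T|)'<\kappa(\eta-|T|)$ a.e., and $(*)$ gives $|T|<\eta$. ∎

## 4. The linear problem

**Proposition 4.1.** *Let $\gamma>1$, $\alpha\in\mathbb R$ and $0<a<2$. Consider either meridional fields with $a<\gamma$, or mean-free fields with $a<\Lambda-1$. For each $f\in L^\infty_{a+2}$ of the chosen type, (L) has a unique solution $v\in X_a$ of that type, and $\|v\|_{X_a}\le C\|f\|_{a+2}$.*

*Proof.* Let $\mathcal N\subset X_a$ be the space of solutions of the chosen type with $f=0$.

**Step 1: the problem without the cylinder.** Let $v$ be a homogeneous solution of the chosen type on $\{r>0\}$. Assume $|v|+r|\nabla v|\le Cr^{-a}$ and $\operatorname{div}v=0$ in $\mathcal D'(\mathbb R^3)$. We claim that $v=0$.

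In the meridional case, apply Lemma 2.1 to (2.7) with $\sigma=\gamma/2-a-1$. This is allowed because $0<a<\gamma$. It gives $\omega=0$, and Lemma 2.2 gives $v=0$.

In the mean-free case, angular projection and complex conjugation reduce us to one mode $n\ge1$. Since $|\nabla q|\le Cr^{-a-2}$ and $\partial_\theta q=inq$, both $q$ and $\omega_z$ are $O(r^{-a-1})$. As $a+1<\Lambda$, (2.5) and Lemma 2.1 give $q=\omega_z=0$. By (2.6), $\omega$ is independent of $z$. Lemma 2.2, applied to $v(\cdot+he_z)-v$, shows that $v$ is independent of $z$. Then $v_z$ solves (2.5), so $v_z=0$ by Lemma 2.1. Hence $\omega=0$, and Lemma 2.2 gives $v=0$.

**Step 2: compactness.** *Let $v_j$ be solutions of (L) of the chosen type, with $\|v_j\|_{X_a}=1$ and $\|f_j\|_{a+2}\to0$. Then, after translations in $z$, a subsequence converges in $C^1_{\rm loc}(\overline\Omega)$ to a nonzero element of $\mathcal N$.*

Choose points $(r_j,\theta_j,z_j)$ where $r^a(|v_j|+r|\nabla v_j|)\ge1/2$, and translate so that $z_j=0$. Suppose $r_j\to\infty$ along a subsequence. Rescale by (2.1) with $R=r_j$. By (2.2), a subsequence converges in $C^1_{\rm loc}(\{r>0\})$ to a nonzero homogeneous solution. The zero extensions of the rescaled fields are solenoidal in $\mathbb R^3$ and are dominated by $r^{-a}\in L^1_{\rm loc}$. So the limit is solenoidal in $\mathbb R^3$, contradicting Step 1. Thus $r_j$ is bounded, and (2.2) gives the claim.

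**Step 3: $\mathcal N$ has no nonzero element with $\partial_zv=i\zeta v$, $\zeta\in\mathbb R$.** We may assume that the cylindrical components are functions of $r$ times $e^{in\theta+i\zeta z}$, and we drop this factor. Either $n\ge1$, or $n=0$ and $v_\theta=0$. For $n\ge1$ the pressure can be taken of the same form. It suffices to show $\omega=0$. Then $v$ is harmonic and vanishes on $\partial\Omega$ and at horizontal infinity, so $v=0$.

*The case $\zeta=0$.* If $n=0$, then (2.7) gives $-\partial_rv_z=\omega_\theta=Br^{-1-\gamma}$. Integration over $(1,\infty)$ gives $B=0$.

If $n\ge1$, then $v_z$ and $\omega_z$ solve (2.5) and decay, so they are multiples of $r^{-\gamma/2-\nu_n}$. The boundary condition gives $v_z=0$. Incompressibility gives
$$\partial_r\big[r^{1-n}(v_\theta+iv_r)\big]=r^{1-n}\omega_z.\tag{4.1}$$
Writing $\omega_z=Br^{-\gamma/2-\nu_n}$ and integrating, we get $B/(n+\gamma/2+\nu_n-2)=0$. So $\omega=0$.

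*The case $\zeta\ne0$.* Let $t=\log r$ and $s=\zeta^2r^2$. Primes denote $d/dt$, and integrals are over $t\in(0,\infty)$. Let $Z$ be as in Lemma 3.1, also for $n=0$, so that $Z''=(n^2+s)Z$. We have
$$r\omega_r=inv_z-i\zeta rv_\theta,\qquad r\omega_\theta=i\zeta rv_r-v_z'.$$
Since $v=0$ at $t=0$, integration by parts gives
$$\int(r\omega_\theta Z'+in\,r\omega_rZ)=-i\zeta\int Z\big((rv_r)'+in\,rv_\theta+i\zeta r^2v_z\big)=0,\tag{4.2}$$
because the last bracket is $r^2\operatorname{div}v$.

If $n=0$, then $\omega_\theta=Br^{-\gamma/2}K_{1+\gamma/2}(|\zeta|r)$ by (2.7). Since $Z'<0$, (4.2) forces $B=0$. This is the positivity argument of [6].

Let $n\ge1$. By (2.5) and decay, $q=AQ$ and $\omega_z=BQ$ for constants $A,B$. Put $P=Q'+\gamma Q$, so that $P'=(n^2+i\alpha n+s)Q$. Equations (2.6) become
$$i\zeta r\omega_\theta=(in-\alpha)BQ+AQ',\qquad i\zeta r\omega_r=BP-inAQ.\tag{4.3}$$
The no-slip condition gives $\omega_r=0$ at $t=0$, that is, $inA=BP(0)$. Multiply (4.2) by $(in)(i\zeta)$ and insert (4.3). This gives $BD=0$, where
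$$D=P(0)\int(Q'Z'+n^2QZ)-\int\big((n^2+i\alpha n)QZ'+n^2PZ\big).$$
Let $M=\int sQZ$. Integrating $(QZ')'$ gives
$$\int(Q'Z'+n^2QZ)=-Z'(0)-M.$$
Integrating $(PZ')'$ and using $s'=2s$ gives
$$\begin{aligned}\int\big((n^2+i\alpha n)QZ'+n^2PZ\big)&=-P(0)Z'(0)-\int s\big((QZ)'+\gamma QZ\big)\\&=-P(0)Z'(0)+\zeta^2+(2-\gamma)M.\end{aligned}$$
Therefore $D=(-Q'(0)-2)M-\zeta^2$, which is nonzero by Lemma 3.1. So $A=B=0$, and $\omega=0$ by (4.3).

**Step 4: uniqueness and the estimate.** Suppose $0\ne v\in\mathcal N$. Choose a vertical line on which $v\not\equiv0$, and a point $\zeta$ in the support of the Fourier transform of $v$ along that line. Let $\varphi$ be a Schwartz function such that $\hat\varphi$ is supported in $[-1,1]$ and equals $1$ near $0$.

Convolve $v$ in $z$ with $e^{i\zeta z}\varphi(z/j)$. The result is a nonzero element of $\mathcal N$; call it $v_j$ after normalization in $X_a$. The $z$-spectrum of $e^{-i\zeta z}v_j$ lies in $[-1/j,1/j]$, so Bernstein's inequality gives
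$$|(\partial_z-i\zeta)v_j|\le j^{-1}r^{-a}.$$
Step 2 now produces a nonzero element of $\mathcal N$ annihilated by $\partial_z-i\zeta$, contradicting Step 3. Hence $\mathcal N=\{0\}$. The estimate follows from Step 2 by contradiction.

**Step 5: existence.** First let $f=e^{i\zeta z}f_0(x_1,x_2)$, where $\zeta\ne0$ and $f_0$ is bounded with bounded support. Work on the exterior of the unit disk, with $\nabla_\zeta=(\partial_1,\partial_2,i\zeta)$ and $\Delta_\zeta=\partial_1^2+\partial_2^2-\zeta^2$. The Stokes map
$$H^1_0\times L^2\to H^{-1}\times L^2,\qquad(v,p)\mapsto(-\Delta_\zeta v+\nabla_\zeta p,\ \nabla_\zeta\cdot v)$$
is an isomorphism. Indeed, $-\Delta_\zeta$ is coercive, and the inf-sup condition follows from $\|p\|_{L^2}\le C(\|p\|_{H^{-1}}+\|\nabla p\|_{H^{-1}})$. This last inequality follows by a cutoff from its versions on a bounded domain and on $\mathbb R^2$.

Conjugation by $e^{\delta r}$ changes the map by $O(\delta)$ in norm. So, for small $\delta>0$, it is also an isomorphism between the spaces weighted by $e^{\delta r}$. It commutes with rotations and with the reflection $\theta\mapsto-\theta$, so it restricts to an isomorphism on each type.

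The term $V\cdot\nabla v+v\cdot\nabla V$ preserves each type. It is compact from weighted $H_0^1$ to weighted $H^{-1}$, because its coefficients tend to zero. The full operator therefore has index zero on each type. By (2.2) on balls of fixed size, first with $\ell=2$ and then with $\ell=6$, weighted solutions for such $f$ satisfy $|v|+|\nabla v|\le Ce^{-\delta r}$. They thus lie in $X_a$. The kernel is trivial by Step 4, so (L) is solvable.

For general $f$, restrict $f\mathbf 1_{\{r<j\}}$ to $-j\le z<j$, and extend it so that it changes sign under $z\mapsto z+2j$. The Fejér means in $z$ of this periodic function are finite sums of the forces just treated, since the zero frequency is absent. Their $L^\infty_{a+2}$ norms are at most $\|f\|_{a+2}$. A diagonal sequence converges to $f$ in $L^2_{\rm loc}$. Step 4 and local compactness let us pass to the limit. ∎

**The maximum principle in a strip.** We use the maximum principle and the $W^{2,\ell}$ theory for strong solutions of scalar equations [3, Ch. 9]. Let $b$ be bounded. Suppose a bounded function $\Phi>0$ satisfies $(S+b\cdot\nabla)\Phi\ge c_R>0$ on the strip $1<r<R$. Then $\sqrt{1+z^2}+C_R\Phi$ is a supersolution for large $C_R$, and it tends to infinity with $|z|$. Hence the maximum principle holds for bounded functions on the strip.

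**Corollary 4.2.** *Let $\gamma>1$. Let $a$ lie strictly between $1$ and $\gamma-1$, with $a<\min(2,\Lambda-1)$. For every $f\in L^\infty_{a+2}$, (L) has a unique solution in $X_a$, and $\|v\|_{X_a}\le C\|f\|_{a+2}$.*

*Proof.* By (2.3), $Sr^{1-a}$ is a positive multiple of $r^{-1-a}$. Solve $S\Gamma=r\bar f_\theta$ with zero boundary values on bounded domains exhausting $(1,\infty)\times\mathbb R$. The barrier $r^{1-a}$ and local estimates give a solution with
$$|\Gamma|+r|\nabla\Gamma|\le C\|f\|_{a+2}\,r^{1-a}.$$
For uniqueness, take $a'<a$ still strictly between $1$ and $\gamma-1$. By the maximum principle on wide strips, a homogeneous solution of size $O(r^{1-a})$ is bounded in modulus by $\varepsilon r^{1-a'}$ for every $\varepsilon>0$. So it vanishes. Proposition 4.1 handles the other two parts of the splitting. ∎

## 5. Small data

### Proof of Theorem A

The field $v=u-V$ must solve (L) with force $f-v\cdot\nabla v$. We have
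$$\|v\cdot\nabla w\|_{a+2}\le\min\big(\|v\|_{X_1}\|w\|_{X_a},\ \|v\|_{X_a}\|w\|_{X_1}\big).\tag{5.1}$$
Corollary 4.2 applies because $\Lambda>\gamma$; let $C_0$ be its constant. Map $v$ to the solution of (L) with force $f-v\cdot\nabla v$. Since $\|v\|_{X_1}\le\|v\|_{X_a}$, this map is a contraction of the ball of radius $2C_0\varepsilon$ in $X_a$ when $\varepsilon=1/(8C_0^2)$. Its fixed point has norm at most $2C_0\|f\|_{a+2}$. ∎

**Remark 5.1.** Theorem A is false for $a=\gamma-1$, $2<\gamma<3$. Take $f=\varepsilon r^{-\gamma-1}e_\theta$ with $\varepsilon\neq0$, and suppose $v=u-V\in X_{\gamma-1}$. Then $\Gamma=r\bar v_\theta$ satisfies $S\Gamma=\varepsilon r^{-\gamma}+O(r^{2-2\gamma})$. A subsequential limit $\Gamma_0(r)$ of its averages over long $z$-intervals satisfies
$$-\partial_r(r^{\gamma-1}\partial_r\Gamma_0)=\varepsilon/r+O(r^{1-\gamma}).$$
This contradicts the boundedness of $r^{\gamma-1}\partial_r\Gamma_0$.

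### Proof of Theorem C, part 1

**Boundary data.** Let $M$ be the mean-zero $\theta$-primitive of $g_r-\bar g_r$. Let $\chi(r)$ be a cutoff equal to $1$ near $r=1$ and to $0$ for $r\ge2$. The field
$$G_1=\operatorname{curl}\Big(\chi\big[(M-(r-1)g_\theta)e_z+(r-1)g_ze_\theta\big]\Big)$$
has boundary value $g-\bar g_re_r$, vanishes for $r\geq2$, and has $C^2$ norm at most $Cd$.

Next let $B(z)$ be a primitive of $\bar g_r$, and let $\varphi\in C_c^\infty(\mathbb R)$ be even with integral $1$. Put
$$\Psi=\int B\big(z+(r-1)y\big)\varphi(y)\,dy,\qquad G_0=r^{-1}(\partial_z\Psi\,e_r-\partial_r\Psi\,e_z).$$
Then $G_0$ is meridional and solenoidal, with boundary value $\bar g_re_r$. It satisfies $|\nabla^kG_0|\le Cd\,r^{-1-k}$ for $k\le2$. To see this, differentiate $\bar g_r$ when $r\le2$ and the convolution kernel when $r\ge2$.

Subtracting these extensions, we may use Proposition 4.1 with boundary value $g^{\rm m}$ in $X_1$, and with boundary value $g^\sharp$ in $X_a$.

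**The system.** Write $u-V=U+w$ with $U=b+\Gamma e_\theta/r$. Here $b$ is meridional, $\Gamma$ is axisymmetric and $w$ is mean-free. With $F=f-w\cdot\nabla w$, (NS) becomes
$$S\Gamma+b\cdot\nabla\Gamma=r\bar F_\theta,\tag{5.2}$$
$$Lb+\nabla p_1=F^{\rm m}-b\cdot\nabla b+(2\alpha\Gamma+\Gamma^2)r^{-3}e_r,\tag{5.3}$$
$$Lw+\nabla p_2=F^\sharp-U\cdot\nabla w-w\cdot\nabla U.\tag{5.4}$$
The fields $b,w$ are solenoidal, and $(\Gamma,b,w)=(\bar g_\theta,g^{\rm m},g^\sharp)$ on $\partial\Omega$.

Fix $0<\sigma\le a-1$ with $\sigma\ne\gamma-2$. Let $d,\delta\le1$ with $\delta\le|\gamma-2-\sigma|/2$. Let $\mathcal K$ be the set of pairs $(b,w)$ of the stated types with $\|b\|_{X_1}+\|w\|_{X_a}\le\delta$. It is closed and convex in $C^1_{\rm loc}(\overline\Omega)$.

**The swirl.** Fix $R\ge2$. For $(b,w)\in\mathcal K$, consider (5.2) on $1<r<R$, with $\Gamma=\bar g_\theta$ at $r=1$ and $\Gamma=0$ at $r=R$. The right side is bounded by $C(d+\delta^2)r^{-2-\sigma}$. By (2.3), the function
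$$\Phi=2+\operatorname{sgn}(\gamma-2-\sigma)\,r^{-\sigma}\in[1,3]$$
satisfies
$$(S+b\cdot\nabla)\Phi\ge\tfrac12\sigma|\gamma-2-\sigma|\,r^{-2-\sigma}.$$
Exhaustion and the maximum principle give a unique bounded solution. Together with scaled local estimates, they give
$$|\Gamma|+r|\nabla\Gamma|\le C(d+\delta^2),$$
with $C$ independent of $R$. Extend $\Gamma$ by zero to $r>R$. The extension is Lipschitz.

**The fixed point.** The right side of (5.3) now has norm at most $C(d+\delta^2)$ in $L^\infty_3$. The right side of (5.4) has the same bound in $L^\infty_{a+2}$. Solving these two linear problems gives a new pair with
$$\|\tilde b\|_{X_1}+\|\tilde w\|_{X_a}\le C_1(d+\delta^2),$$
where $C_1$ is independent of $R,d,\delta$. For $\delta=2C_1d$ and small $d$, this defines a map $\mathcal K\to\mathcal K$.

Its image is precompact in $C^1_{\rm loc}$ by (2.2). It is continuous: along a convergent sequence of inputs, every subsequential limit of $(\Gamma,\tilde b,\tilde w)$ solves the limiting linear problems, whose solutions are unique. The Schauder–Tychonoff theorem gives a fixed point.

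The bounds are uniform in $R$. So a subsequence of the fixed points and their swirls converges in $C^1_{\rm loc}$ as $R\to\infty$. The limit solves (5.2)–(5.4) with the stated bounds. For axisymmetric data, take $w=0$ throughout; then only $\gamma>1$ is used. ∎

### Proof of Theorem C, part 2

Since $\Lambda>\gamma$, we can choose $\gamma-1<a'<\min(1,\Lambda-1)$. Let $V+v_1$ and $V+v_2$ be two solutions as in the statement. Their difference $v$ lies in $X_1\subset X_{a'}$ and solves (L) with force $-v_1\cdot\nabla v-v\cdot\nabla v_2$. Corollary 4.2 and (5.1) give $\|v\|_{X_{a'}}\le C\delta\|v\|_{X_{a'}}$. So $v=0$ if $\delta$ is small. ∎

### Proof of Theorem C, part 3

Suppose such solutions $u_\varepsilon$ exist along a sequence $\varepsilon\to0$. A subsequence of $(u_\varepsilon-V)/\varepsilon$ converges locally uniformly to a homogeneous linear solution $v$, with $v=e$ on $\partial\Omega$ and $|v|+r|\nabla v|\le C/r$. Taking a limit of averages over long $z$-intervals, we may assume that $v$ is independent of $z$. Then $\partial_zp$ is constant and decays, so it is zero.

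If $\gamma<1$, take $e=e_z$. By (2.5), $\bar v_z=c_1+c_2r^{-\gamma}$. The decay forces $\bar v_z=0$, contradicting $\bar v_z(1)=1$.

If $\Lambda<2$, take $e=(1,0,0)$ and consider the mode $n=1$. Its vorticity $\omega_z$ is a combination of $r^{-\gamma/2\pm\nu_1}$ and is $O(r^{-2})$, so it vanishes. By (4.1), $v_\theta+iv_r$ is constant. But it equals $i$ at $r=1$ and tends to $0$ at infinity. ∎

## 6. Large forces

Fix $3/2<a<2$. For $R\ge1$ and $h\in\mathbb R$, let $A(R,h)=\{R<r<2R,\ |z-h|<R\}$. Define
$$[f]_s=\sup_{R,h}R^{s-3/2}\|f\|_{L^2(A(R,h))},\qquad N(v)=\gamma[v]_a+\gamma^{1/2}[\nabla v]_{a+1}.$$
Note that $[f]_s\le C\|f\|_s$. In this section, constants are independent of $\gamma$ and $\alpha$. If $\gamma\ge1$ and $|\alpha|\le\gamma$, then (2.2) gives, for solutions of (L),
$$[\nabla^2v]_{a+2}\le C\big([f]_{a+2}+\gamma^{1/2}N(v)\big).\tag{6.1}$$

**Proposition 6.1.** *There are $\gamma_0\ge3$, $c\in(0,1)$ and $C$ with the following property. If $\gamma\ge\gamma_0$ and $|\alpha|\le c\gamma$, every solution $v\in H^1_{\rm loc}(\overline\Omega)$ of (L) with $N(v)<\infty$ satisfies $N(v)\le C[f]_{a+2}$.*

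*Proof.* Otherwise there are $\gamma_j\to\infty$, $\alpha_j=o(\gamma_j)$ and solutions with $N(v_j)=1$ and $[f_j]_{a+2}\to0$. Put $w_j=\gamma_jv_j$ and $U_j=V_j/\gamma_j$. Then $U_j\to U=-e_r/r$.

**Step 1: normalization.** We have
$$\nabla p_j=f_j+\operatorname{div}(\nabla v_j-U_j\otimes w_j-w_j\otimes U_j).\tag{6.2}$$
By Nečas's inequality, $p_j$ minus its mean on $A(R,h)$ has $L^2$ norm at most $CR^{1/2-a}$ there. So the means on $A(R,h)$ and $A(R',h')$ differ by $O(R^{-a-1})$ when $R\le R'\le3R/2$ and $|h-h'|\le R$. Summing over scales, the means converge as $R\to\infty$ to a constant independent of $h$. After subtracting this constant, $[p_j]_{a+1}\le C$.

Choose $A(R_j,h_j)$ on which one of the two terms of $N(v_j)$ is at least $1/4$, and translate so that $h_j=0$. Pass to a subsequence. If $R_j$ is bounded, put $\Omega_\infty=\Omega$. If $R_j\to\infty$, rescale by (2.1) and put $\Omega_\infty=\{r>0\}$. In both cases there are sets $A_j=A(R_j',0)$, with $1\le R_j'\le C$, such that
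$$\int_{A_j}\big(|w_j|^2+\gamma_j|\nabla v_j|^2\big)\ge c_0>0.\tag{6.3}$$
We may assume $w_j\rightharpoonup w$ and $p_j\rightharpoonup p$ in $L^2_{\rm loc}$. When $\Omega_\infty=\Omega$, local convergence is understood up to $\partial\Omega$.

**Step 2: $w=0$.** The limit of (6.2) is $\nabla q=U\times\operatorname{curl}w$, where $q=p+U\cdot w$. Hence $\partial_rq=0$. Pair $q$ with a test function of $(\theta,z)$ and average over $R<r<2R$. The result is $O(R^{-a-1/2})$, so $q=0$.

It follows that $\operatorname{curl}w$ is radial. Since it is solenoidal,
$$r(\operatorname{curl}w)_r=\partial_\theta w_z-r\partial_zw_\theta$$
is independent of $r$. The same pairing is now $O(R^{3/2-a})$, which tends to zero. So $\operatorname{curl}w=0$.

Thus $w$ is harmonic, and $|w|\le Cr^{-a}$ for $r\ge2$; in the rescaled case this bound holds for all $r>0$. Its circulation vanishes because $a>1$.

If $\Omega_\infty=\{r>0\}$, a dyadic sum gives $\int_{\{r<\varepsilon,\,|z-h|<1\}}|w_j|\le C\varepsilon^{2-a}$ for the zero extensions. So $\operatorname{div}w=0$ in $\mathbb R^3$, and Lemma 2.2 gives $w=0$.

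If $\Omega_\infty=\Omega$, then $w=\nabla\psi$, where $\psi$ is harmonic with zero Neumann data. After subtracting a constant, $\psi=O(r^{1-a})$, and $\psi$ has bounded derivatives up to the boundary. If $\psi\ne0$, a limit of $z$-translates of $\psi$ or $-\psi$ attains a positive maximum. This contradicts the strong maximum principle and Hopf's lemma. So $w=0$.

**Step 3: $p_j\to p$ strongly in $L^2_{\rm loc}$.** With $\omega_j=\operatorname{curl}v_j$, the equation can be written
$$\nabla p_j=E_j-\operatorname{curl}(\omega_j+v_j\times V_j),\qquad E_j=f_j-2w_j\cdot\nabla U_j.\tag{6.4}$$
The fields $E_j$ are bounded in $L^2_{\rm loc}$, and $\Delta p_j=\operatorname{div}E_j$. So $p_j$ is bounded in $H^1$ on interior compact sets. This settles the case $\Omega_\infty=\{r>0\}$.

Let $\Omega_\infty=\Omega$. On bounded sets, $\|\omega_j\|_{L^2}\le C\gamma_j^{-1/2}$, and $\|\omega_j\|_{H^1}\le C\gamma_j^{1/2}$ by (6.1). The multiplicative trace inequality therefore bounds $\omega_j$ in $L^2_{\rm loc}(\partial\Omega)$.

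Let $\chi\in H^2(\Omega)$ be supported in a fixed bounded set, with $\partial_r\chi=0$ on $\partial\Omega$. Testing (6.4) with $\nabla\chi$ and using $v_j|_{\partial\Omega}=0$ gives
$$\Big|\int p_j\Delta\chi\Big|\le C\big(\|\nabla\chi\|_{L^2(\Omega)}+\|\nabla\chi\|_{L^2(\partial\Omega)}\big).\tag{6.5}$$
Take a cutoff $\xi\in C_c^\infty(\overline\Omega)$ with $\partial_r\xi=0$ on $\partial\Omega$. Let $\chi_j\in H^2(\Omega)$ solve $(1-\Delta)\chi_j=\xi(p_j-p)$ with zero Neumann data. Then $\chi_j\rightharpoonup0$ in $H^2$. By compactness of the local embeddings and traces, the right side of (6.5) tends to $0$ for $\chi=\xi\chi_j$. Also
$$\Delta(\xi\chi_j)=-\xi^2(p_j-p)+o(1)\quad\text{in }L^2.$$
Hence $\int\xi^2p_j(p_j-p)\to0$, and so $\xi p_j\to\xi p$ in $L^2$.

**Step 4: a weighted energy identity.** Choose $2<\sigma<2a-1$ and put
$$\phi=r^\sigma\beta_1(r)\beta_2(z/r).$$
Here $\beta_1$ is smooth and nondecreasing, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge1$. The function $\beta_2\in C_c^\infty(\mathbb R)$ is even, nonincreasing on $[0,\infty)$, and equal to $1$ on $[-1,1]$. Then
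$$r\partial_r\phi\ge\sigma\phi,\qquad|\nabla^k\phi|\le Cr^{\sigma-k},\qquad\phi\ge1\text{ on }A_j,$$
and $\phi$ is supported in $\{r\ge1/2,\ |z|\le Cr\}$. Testing the equation with $\phi w_j$ gives
$$\begin{aligned}&\gamma_j\int\phi|\nabla v_j|^2+\int\Big(\frac{\partial_r\phi}{2r}|w_j|^2+\phi\,(w_j\cdot\nabla U_j)\cdot w_j\Big)\\&\qquad=\frac1{2\gamma_j}\int|w_j|^2\Delta\phi+\int p_j\,w_j\cdot\nabla\phi+\int\phi\,f_j\cdot w_j.\end{aligned}$$
The part of $\operatorname{supp}\phi$ in a shell $R<r<2R$ is covered by a bounded number of sets $A(R,h)$. So this shell contributes $O(R^{\sigma+1-2a})$ to each integral, uniformly in $j$. The exponent is negative. This justifies the identity by a cutoff at infinity, and it makes the tails uniformly small.

The operator norm of $\nabla U_j$ is $(1+\alpha_j^2/\gamma_j^2)^{1/2}r^{-2}$. The left side is therefore at least
$$\gamma_j\int\phi|\nabla v_j|^2+\Big(\frac\sigma2-1-o(1)\Big)\int\phi\,\frac{|w_j|^2}{r^2},$$
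which stays bounded away from zero by (6.3). The right side tends to zero, because $\gamma_j\to\infty$, $f_j\to0$, $w_j\rightharpoonup0$, and $p_j$ converges strongly in $L^2_{\rm loc}$. This is a contradiction. ∎

### Proof of Theorem B

Let $\gamma,\alpha$ be as in Proposition 6.1, and let $[F]_{a+2}<\infty$. Corollary 4.2 solves (L) for the truncated forces $F\mathbf 1_{\{r^{a+2}|F|\le j\}}$. By Proposition 6.1, a weak limit of these solutions is a solution $v_F$ with force $F$, and it is the only one with $N(v_F)<\infty$. Together with (6.1), we obtain
$$\gamma[v_F]_a+\gamma^{1/2}[\nabla v_F]_{a+1}+\gamma^{-1/2}[\nabla^2v_F]_{a+2}\le C[F]_{a+2}.$$
Apply Agmon's inequality $\|v\|_{L^\infty}^2\le C\|v\|_{H^1}\|v\|_{H^2}$ on each rescaled set $A(R,h)$. The powers of $\gamma$ cancel, and we get $\|v_F\|_a\le C[F]_{a+2}$. Since $2a+1\ge a+2$,
$$[v_F\cdot\nabla v_G]_{a+2}\le C\gamma^{-1/2}[F]_{a+2}[G]_{a+2}.$$
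Therefore $F\mapsto f-v_F\cdot\nabla v_F$ is a contraction of the ball $\{[F]_{a+2}\le2[f]_{a+2}\}$ when $\|f\|_{a+2}\le c\sqrt\gamma$ and $c$ is small.

For its fixed point, $u=V+v_F$ satisfies (NS) and $\|u-V\|_a\le C\|f\|_{a+2}$. Finally, the $H^2$ bound and Sobolev's inequality bound $\nabla v_F$ and $F=f-v_F\cdot\nabla v_F$ in $L^6$ on the rescaled sets, uniformly in $R$ and $h$. Then (2.2) with $\ell=6$ gives $v_F\in X_a$. ∎
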